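\documentclass[oneside,reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\dH}{\,d\mathcal{H}^{n-1}}

\begin{document}

\title[A short proof of free boundary regularity]{A short proof of free boundary regularity for a semilinear vector-valued minimization problem}
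\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the minimizers $\bu:D\subset\R^n\to\R^m$ of the energy
$$\int_D\big(|\nabla\bu|^2+F(|\bu|)\big)\,dx,$$
where $F$ is convex and $F'(0)>0$. Du and Zhou, extending work of Andersson, Shahgholian, Uraltseva and Weiss, used an epiperimetric inequality to show that the free boundary $D\cap\partial\{|\bu|>0\}$ is a $C^{1,\beta}$ surface near its regular points, for some $\beta\in(0,1)$. We give a short, self-contained proof, which yields every $\beta\in(0,1)$ and needs no epiperimetric inequality. It rests on two facts. The distance $|\bu-\bh|$ to a half space solution $\bh$ is subharmonic up to a small error, so one quadratic barrier allows us to linearize at $\bh$. The singular equations of the linearized system become Laplace's equation after four variables are added.

\medskip
\noindent Keywords: Free boundary; Elliptic system; Obstacle problem; Improvement of flatness; Kato's inequality.
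\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain and let $\mathbf g\in W^{1,2}(D;\R^m)$, $m\ge1$. This paper is concerned with the problem
\begin{equation}\label{min}
\min\left\{\int_D\big(|\nabla\bu|^2+F(|\bu|)\big)\,dx:\ \bu\in\mathbf g+W^{1,2}_0(D;\R^m)\right\}
\end{equation}
and with its Euler--Lagrange system
\begin{equation}\label{sys}
\Delta\bu=f(|\bu|)\,N(\bu).
\end{equation}
Here $f=\frac12F'$, $N(\bp)=\bp/|\bp|$ for $\bp\ne0$, and $N(0)=0$. The free boundary and its degenerate part are
$$\Gamma(\bu):=D\cap\partial\{|\bu|>0\},\qquad \Gamma_0(\bu):=\Gamma(\bu)\cap\{\nabla\bu=0\}.$$
Our aim is a simpler proof of the theorem of Du and Zhou \cite{DZ} on the regularity of $\Gamma(\bu)$ near the points of $\Gamma_0(\bu)$ with least energy density.

\subsection{Background of the problem}

For $m=1$, $f\equiv1$ and $u\ge0$, the system \eqref{sys} is the classical obstacle problem. The regularity of its free boundary is due to Caffarelli \cite{C}. Weiss \cite{W} later found a proof based on a monotonicity formula and an epiperimetric inequality.

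The vector-valued case with $f\equiv1$ was treated by Andersson, Shahgholian, Uraltseva and Weiss \cite{ASUW}, again by an epiperimetric inequality. Their method was carried over to sublinear systems by Fotouhi, Shahgholian and Weiss \cite{FSW}, to almost minimizers by De Silva, Jeon and Shahgholian \cite{DJS1}, and to \eqref{sys} by Du and Zhou \cite{DZ}. For $f\equiv1$, Fotouhi and Koch \cite{FK} went from $C^{1,\beta}$ regularity to analyticity, and Du, Tang and Wang \cite{DTW} recently proved that solutions belong to $W^{2,\infty}_{loc}$. For $m\geq2$, all the proofs known to us of the $C^{1,\beta}$ theorem for \eqref{sys}, even with $f\equiv1$, go through an epiperimetric inequality.

Another standard route to such theorems is improvement of flatness by compactness and linearization, as in De Silva \cite{DS}. It was applied to obstacle problems by Andersson \cite{A} and by Savin and Yu \cite{SY}, and to the vectorial Bernoulli problem by De Silva and Tortone \cite{DT}. The work closest to ours in method is that of De Silva, Jeon and Shahgholian \cite{DJS2}, who treat flat free boundaries for the potential $|\bu|^p$, $0<p<1$, by a viscosity approach. We take this route too. The point of the present paper is that for \eqref{sys} both the compactness and the linearized problem are elementary.

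\subsection{Basic assumptions and definitions}

We assume that $F\in C^2([0,\infty))$ and that, for positive constants $c_0$ and $C_0$,
\begin{equation}\label{ass}
F(0)=0,\qquad c_0\le f\le C_0,\qquad 0\le F''\le C_0 .
\end{equation}
These are the hypotheses of \cite{DZ}, without the H\"older continuity of $F''$. A \emph{solution} is a map which belongs to $W^{2,p}_{loc}$ for all $p<\infty$ and satisfies \eqref{sys} almost everywhere. In particular, solutions are $C^1$. Minimizers of \eqref{min} are solutions (see Appendix A). The following definitions are those of \cite{ASUW,DZ}.

\begin{definition}[Weiss' energy]
For $B_r(x^0)\Subset D$, set
$$W(\bu,x^0,r):=\frac1{r^{n+2}}\int_{B_r(x^0)}\big(|\nabla\bu|^2+F(|\bu|)\big)\,dx-\frac2{r^{n+3}}\int_{\partial B_r(x^0)}|\bu|^2\dH .$$
\end{definition}

\begin{definition}[Half space solutions and regular points]
The set $\HH$ consists of the maps $\frac{f(0)}2((x\cdot\nu)^+)^2\be$, where $\nu\in\R^n$ and $\be\in\R^m$ are unit vectors. The set of regular free boundary points is
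$$\mathcal R_{\bu}:=\Big\{x^0\in\Gamma_0(\bu):\ \lim_{r\to0+}W(\bu,x^0,r)=\frac{\alpha_n}2\Big\},\qquad \alpha_n:=\frac{f(0)^2|B_1|}{2(n+2)} .$$
\end{definition}

Replacing $\bu$ by $\bu/f(0)$ and $F(s)$ by $F(f(0)s)/f(0)^2$ divides both $W$ and $\alpha_n$ by $f(0)^2$. We therefore assume from now on that
$$f(0)=1,\qquad\text{so that}\qquad f\ge1\quad\text{and}\quad F(s)\ge2s .$$
The rescaling $\bu_{x^0,r}(x):=r^{-2}\bu(x^0+rx)$ solves \eqref{sys} with $F$ and $f$ replaced by $F_r(s):=r^{-2}F(r^2s)$ and $f_r(s):=f(r^2s)$. A $C^1_{loc}(\R^n)$ limit of $\bu_{x^0,r}$ along a sequence $r\to0$ is called a \emph{blow-up limit}. As $r\to0$ we have $F_r(s)\to2s$ locally uniformly. The choice $F(s)=2s$ gives the model system
\begin{equation}\label{model}
\Delta\bv=N(\bv),
\end{equation}
whose Weiss energy in the unit ball is
$$M(\bv):=\int_{B_1}\big(|\nabla\bv|^2+2|\bv|\big)\,dx-2\int_{\partial B_1}|\bv|^2\dH .$$
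We also need the translates of the half space solutions,
$$\HH^*:=\Big\{\tfrac12(\ell^+)^2\be:\ \ell:\R^n\to\R\text{ affine},\ |\nabla\ell|=1,\ |\be|=1\Big\}.$$
They solve \eqref{model}, and $\HH^*$ is invariant under rescalings.

\subsection{Main results and plan of this paper}

\begin{theorem}[Regularity]\label{main}
Assume \eqref{ass}, and let $\bu$ be a solution of \eqref{sys} in $D$, for instance the minimizer of \eqref{min}. Let $\beta\in(0,1)$. Then every $x^0\in\mathcal R_{\bu}$ has an open neighbourhood in which $\Gamma(\bu)$ is, after a rotation, the graph of a $C^{1,\beta}$ function. Every free boundary point in this neighbourhood is regular and has a unique blow-up limit.
\end{theorem}

\begin{remark}
The exponent in \cite{DZ} is $\beta=\theta/(1+\theta)$ with $\theta=\frac{(n+2)\kappa}{2(1-\kappa)}$, where $\kappa\in(0,1)$ is the constant of the epiperimetric inequality. Theorem \ref{main} contains that result, whatever the value of $\kappa$.
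\end{remark}

\begin{remark}
Besides the epiperimetric inequality and the energy decay, our proof dispenses with the eigenvalue analysis on spherical domains, the isolation of $\HH$ among homogeneous solutions, the energy gap above $\alpha_n/2$, and the compactness argument that makes the blow-ups uniform in the base point. The energy serves only to find one scale, at one point, at which $\bu$ is close to $\HH$. The non-homogeneity of $F$, which is the main difficulty in \cite{DZ}, appears as a lower order error.
\end{remark}

Section 2 contains the two subharmonicity properties on which everything rests. Sections 3 and 4 show that blow-up limits at regular points belong to $\HH$. They shorten arguments of \cite{W,ASUW,DZ}. The main step is the improvement of flatness in Section 5. We iterate it in Section 6 and prove Theorem \ref{main} in Section 7.

No result on free boundaries is quoted. We use the maximum principle, basic properties of harmonic functions, the fact that $\nabla w$ and $D^2w$ vanish a.e.\ on $\{w=0\}$ if $w\in W^{2,p}_{loc}$, and the interior estimate
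\begin{equation}\label{CZ}
\|w\|_{W^{2,p}(B_{1/2})}\le C(n,p)\big(\|w\|_{L^1(B_1)}+\|\Delta w\|_{L^\infty(B_1)}\big),\qquad 1<p<\infty,
\end{equation}
together with the compact embedding of $W^{2,p}$ in $C^1$ for $p>n$ (see \cite{GT}).

\subsection{Notations}\

$\bullet$ $x=(x',x_n)\in\R^{n-1}\times\R$, $B_r=B_r(0)$ and $B_r^+=B_r\cap\{x_n>0\}$;

$\bullet$ $t^\pm=\max(\pm t,0)$, $\bw=(w^1,\dots,w^m)$ and $\be^1=(1,0,\dots,0)\in\R^m$;

$\bullet$ ``homogeneous'' means positively homogeneous of degree $2$, unless another degree is named;

$\bullet$ differential inequalities are understood in the sense of distributions.

\section{Subharmonicity and non-degeneracy}

We begin with two consequences of Kato's inequality \cite{K}.

\begin{lemma}[Subharmonicity]\label{kato}
Let $\bu$ solve \eqref{sys} and let $\bh$ solve \eqref{model}. Then
\begin{equation}\label{sub}
\Delta|\bu|\ge\chi_{\{|\bu|>0\}}\qquad\text{and}\qquad\Delta|\bu-\bh|\ge1-f(|\bu|).
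\end{equation}
\end{lemma}

\begin{proof}
For $\bw\in W^{2,2}_{loc}\cap C^1$ and $\tau>0$, the chain rule and the Cauchy--Schwarz inequality give
$$\Delta\sqrt{|\bw|^2+\tau}\ge\frac{\bw\cdot\Delta\bw}{\sqrt{|\bw|^2+\tau}} .$$
Letting $\tau\to0$, we get $\Delta|\bw|\ge N(\bw)\cdot\Delta\bw$. The choice $\bw=\bu$ proves the first inequality. For $\bw=\bu-\bh$ we have $\Delta\bw=N(\bu)-N(\bh)+(f(|\bu|)-1)N(\bu)$, and the second inequality follows from
\[
(\bu-\bh)\cdot\big(N(\bu)-N(\bh)\big)=|\bu|+|\bh|-\bu\cdot N(\bh)-\bh\cdot N(\bu)\ge0.\qedhere
\]
\end{proof}

The next estimate is Caffarelli's, in the form given in \cite[Proposition 1]{ASUW}.

\begin{proposition}[Non-degeneracy]\label{nondeg}
If $\bu$ is a solution in $D$, $y\in\overline{\{|\bu|>0\}}$ and $B_r(y)\Subset D$, then $\sup_{B_r(y)}|\bu|\ge r^2/(2n)$.
\end{proposition}

\begin{proof}
By continuity we may assume $\bu(y)\ne0$. The function $|\bu|-|x-y|^2/(2n)$ is subharmonic in $B_r(y)\cap\{|\bu|>0\}$, positive at $y$, and nonpositive where $\bu=0$. Hence it is positive somewhere on $\partial B_r(y)$.
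\end{proof}

\begin{proposition}\label{strip}
Let $\bu$ be a solution with $|\bu-\bh|\le\eps$ in $B_1$, where $\bh=\frac12(\ell^+)^2\be\in\HH^*$ and $0<\delta:=2\sqrt{n\eps}<1$. Then, in $B_{1-\delta}$, we have $\bu=0$ where $\ell\le-\delta$ and $\bu\ne0$ where $\ell\ge\delta$. In particular, $|\ell|\le\delta$ on $\Gamma(\bu)\cap B_{1-\delta}$.
\end{proposition}

\begin{proof}
Let $y\in B_{1-\delta}$. If $\ell(y)\ge\delta$, then $|\bh(y)|>\eps$, so $\bu(y)\neq0$. If $\ell(y)\le-\delta$, then $|\bu|\le\eps<\delta^2/(2n)$ in $B_\delta(y)$, so $\bu(y)=0$ by Proposition \ref{nondeg}.
\end{proof}

\section{Weiss-type monotonicity formula}

The purpose of this section is to produce homogeneous blow-up limits. Let $\bu$ be a solution in $D$ and $B_{r_0}(x^0)\Subset D$. We write $\bu_r=\bu_{x^0,r}$ and $W(r)=W(\bu,x^0,r)$. The first lemma is Weiss' formula \cite{W}, proved by scaling as in \cite[Lemma 1]{ASUW}.

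\begin{lemma}[Monotonicity]\label{mono}
For $r>0$ and $0<a<b\le r_0/r$,
\begin{equation}\label{weiss}
W(br)-W(ar)\ge2\int_{B_b\setminus B_a}\frac{|x\cdot\nabla\bu_r-2\bu_r|^2}{|x|^{n+4}}\,dx .
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{scaled}
W(t)=\int_{B_1}\big(|\nabla\bu_t|^2+F_t(|\bu_t|)\big)\,dx-2\int_{\partial B_1}|\bu_t|^2\dH .
\end{equation}
Put $\dot\bu_t:=\partial_t\bu_t=(x\cdot\nabla\bu_t-2\bu_t)/t\in W^{1,2}(B_1;\R^m)$. Since $F(s)/s$ is nondecreasing, so is $t\mapsto F_t(s)$. Therefore, almost everywhere,
$$\partial_t\big[F_t(|\bu_t|)\big]\ge2f_t(|\bu_t|)N(\bu_t)\cdot\dot\bu_t=2\Delta\bu_t\cdot\dot\bu_t .$$
Differentiating \eqref{scaled} and integrating by parts, we find
\begin{align*}
W'(t)&\ge2\int_{B_1}\big(\nabla\bu_t\cdot\nabla\dot\bu_t+\Delta\bu_t\cdot\dot\bu_t\big)\,dx-4\int_{\partial B_1}\bu_t\cdot\dot\bu_t\dH\\
&=\frac2t\int_{\partial B_1}|x\cdot\nabla\bu_t-2\bu_t|^2\dH .
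\end{align*}
Integration over $ar<t<br$ gives \eqref{weiss} in polar coordinates.
\end{proof}

That monotonicity implies quadratic growth is \cite[Theorem 2]{ASUW}. In the next proof, a direct estimate replaces the argument by contradiction used there.

\begin{proposition}[Blow-up limits]\label{blow}
Let $x^0\in\Gamma_0(\bu)$. Then $W(0+)$ is finite and blow-up limits at $x^0$ exist. Each of them is a nonzero homogeneous solution $\bv$ of \eqref{model} in $\R^n$, with $M(\bv)=W(0+)$.
\end{proposition}

\begin{proof}
In this proof $C$ is independent of $r\in(0,r_0]$. Let $\bq$ be the harmonic map in $B_1$ equal to $\bu_r$ on $\partial B_1$, and write $\bq=\sum_{j\ge0}\bq_j$, with $\bq_j$ a homogeneous harmonic polynomial of degree $j$. As $|\Delta\bu_r|\le C$, the maximum principle and \eqref{CZ} give $\|\bu_r-\bq\|_{C^1(B_{1/2})}\le C$. Since $\bu_r(0)=0$ and $\nabla\bu_r(0)=0$, it follows that $|\bq_0|+|\bq_1|\le C$ on $\partial B_1$. By Dirichlet's principle,
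$$\int_{B_1}|\nabla\bu_r|^2dx-2\int_{\partial B_1}|\bu_r|^2\dH\ge\sum_{j\ge0}(j-2)\int_{\partial B_1}|\bq_j|^2\dH\ge-C .$$
Using $F_r(s)\ge2s$ in \eqref{scaled}, we obtain
$$2\int_{B_1}|\bu_r|\,dx-C\le W(r)\le W(r_0).$$
Thus $W(0+)$ is finite, and $\int_{B_R}|\bu_r|=R^{n+2}\int_{B_1}|\bu_{Rr}|\le CR^{n+2}$ whenever $Rr\le r_0$. By \eqref{CZ}, $\bu_r$ is bounded in $W^{2,p}_{loc}(\R^n)$ as $r\to0$, for every $p<\infty$. Hence blow-up limits exist and lie in $W^{2,p}_{loc}$.

Let $\bv$ be one of them. The equation passes to the limit in the open set $\{|\bv|>0\}$, and $\Delta\bv=0$ a.e.\ on its complement. So $\bv$ solves \eqref{model}. It is nonzero by Proposition \ref{nondeg}. It is homogeneous because the left side of \eqref{weiss} tends to $0$ with $r$. Finally, \eqref{scaled} gives $M(\bv)=W(0+)$.
\end{proof}

\section{Homogeneous global solutions}

We now identify the blow-up limits at regular points. If $\bv$ is a homogeneous solution of \eqref{model} in $\R^n$, an integration by parts gives $M(\bv)=\int_{B_1}|\bv|$. Since $\alpha_n=\frac1{2n}\int_{B_1}|x|^2$, this shows that $M=\alpha_n/2$ on $\HH$. For the converse we compare the energy at a point with the energy at infinity, as in \cite[Section 4]{DZ}. Federer's dimension reduction \cite{Fe} takes the place of the spectral argument used there.

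\begin{proposition}\label{class}
If $\bv$ is a nonzero homogeneous solution of \eqref{model} in $\R^n$ and $M(\bv)\le\alpha_n/2$, then $\bv\in\HH$.
\end{proposition}

\begin{proof}
Suppose not, and choose a counterexample $\bv$ for which the subspace $L:=\{z\in\R^n:z\cdot\nabla\bv\equiv0\}$ has the largest dimension. Note that $L\ne\R^n$.

If $|\bv|>0$ a.e., then $|\bv|-|x|^2/(2n)$ is subharmonic by \eqref{sub}, and the mean value inequality at the origin gives $M(\bv)\ge\alpha_n$. Hence $\{\bv=0\}$ has positive measure, and so does the closed set $Z:=\{\bv=0,\ \nabla\bv=0\}$.

If $\dim L=n-1$, then $\bv=(x_n^+)^2\bp+(x_n^-)^2\bq$ after a rotation, with $\bp,\bq\in\R^m$. One of these vectors is zero because $|Z|>0$, and the other has length $1/2$ by \eqref{model}. So $\bv\in\HH$, a contradiction.

Thus $\dim L\le n-2$, and $\R^n\setminus L$ is connected. This set meets both $Z$ and its complement, so it contains a point $z\in\partial Z$. Then $z\in\Gamma_0(\bv)$. Let $\bv_0$ be a blow-up limit of $\bv$ at $z$. By homogeneity, $\bv_{z,r}=\bv(\,\cdot+z/r)$, which tends to $\bv$ in $C^1_{loc}$ as $r\to\infty$. Section 3, applied with $F(s)=2s$, therefore gives
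\begin{equation}\label{chain}
M(\bv_0)\le W(\bv,z,r)\le M(\bv)\le\frac{\alpha_n}2\qquad\text{for all }r>0 .
\end{equation}
Euler's identity for $\bv$ reads $z\cdot\nabla\bv_{z,r}=r\,(2\bv_{z,r}-x\cdot\nabla\bv_{z,r})$. Letting $r\to0$, we see that $\bv_0$ is invariant along $z$ as well as along $L$. By the choice of $\bv$, we must have $\bv_0\in\HH$. Then equality holds throughout \eqref{chain}, so $\bv_{z,r}$ is independent of $r$ by \eqref{weiss}. Comparing $r\to\infty$ with $r\to0$ gives $\bv=\bv_0\in\HH$, again a contradiction.
\end{proof}

\section{Improvement of flatness}

This section contains the main step. Given $\eps>0$, we call $\bu$ \emph{$\eps$-flat with profile} $\bh\in\HH^*$ if it solves \eqref{sys} in $B_1$ for some $f$ with $f(0)=1$, and
$$0\in\Gamma(\bu),\qquad 0\le f'\le\eps^2,\qquad|\bu-\bh|\le\eps\ \text{ in }B_1 .$$
From here on, $\beta\in(0,1)$ is fixed, and the constants $C,\rho,\eps_0,\eps_1$ depend only on $n$, $m$ and $\beta$.

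\begin{lemma}[Improvement of flatness]\label{improve}
There are $\rho\in(0,\frac18)$ and $\eps_0>0$ such that, if $\bu$ is $\eps$-flat and $\eps\le\eps_0$, then
$$|\bu-\tilde\bh|\le\eps\rho^{2+\beta}\ \text{ in }B_\rho\qquad\text{for some }\tilde\bh\in\HH^* .$$
\end{lemma}

\begin{remark}
The linearized system \eqref{lin} below already occurs in the proof of the epiperimetric inequality in \cite{ASUW}, where only its homogeneous solutions are considered. Reading a singular equation as Laplace's equation in more variables is a classical device; see Weinstein \cite{We}.
\end{remark}

\begin{proof}
Let $C_1=C_1(n,m)$ be the constant of Claim 3 below, and fix $\rho\in(0,\frac18)$ with $C_1(2\rho)^3\le\frac12\rho^{2+\beta}$. Suppose that the conclusion fails for $\eps_k$-flat solutions $\bu_k$, with nonlinearities $f_k$ and $\eps_k\to0$. Put $\delta_k=2\sqrt{n\eps_k}$. We may assume $\delta_k<\rho$.

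By Proposition \ref{strip}, the free boundary of the $k$-th profile passes within $\delta_k$ of the origin. After rotations of $\R^n$ and $\R^m$ and a translation of length at most $\delta_k$, all the profiles are equal to $\bh=\frac12(x_n^+)^2\be^1$. In the new coordinates,
\begin{equation}\label{contra}
\sup_{B_{2\rho}}|\bu_k-\tilde\bh|>\eps_k\rho^{2+\beta}\qquad\text{for every }\tilde\bh\in\HH^* .
\end{equation}
Set $\bw_k:=(\bu_k-\bh)/\eps_k$. In $B_{3/4}$ we have $|\bu_k|\le1$, so $0\le f_k(|\bu_k|)-1\le\eps_k^2$. Lemma \ref{kato} and Proposition \ref{strip} show that, in $B_{3/4}$,
\begin{equation}\label{wk}
|\bw_k|\le1,\qquad\Delta|\bw_k|\ge-\eps_k,\qquad\bw_k=0\ \text{ where }x_n\le-\delta_k .
\end{equation}

\smallskip
\textbf{Claim 1.} \emph{$|\bw_k|\le K(x_n+\delta_k)^+$ in $B_{1/2}$, where $K=64(n+1)$.}

Fix $y\in B_{1/2}$ with $y_n>-\delta_k$, and write $s=x_n+\delta_k$. In $G:=B_{3/4}\cap\{s>0\}$ consider
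$$\psi(x):=64\big(|x'-y'|^2+(n+1)s-ns^2\big),\qquad\Delta\psi=-128 .$$
Since $0\le s\le1$ in $\overline G$, we have $\psi\ge64\,|x-(y',-\delta_k)|^2$ there. So $\psi\ge0$ on the flat part of $\partial G$ and $\psi\ge1$ on the spherical part. By \eqref{wk} and the maximum principle, $|\bw_k|\le\psi$ in $G$. Now take $x=y$.

\smallskip
\textbf{Claim 2.} \emph{A subsequence of $\bw_k$ converges uniformly in $B_{1/4}$ to a map $\bw$, defined in $B_{1/2}$, with $|\bw|\le Kx_n^+$ and}
\begin{equation}\label{lin}
\Delta w^1=0,\qquad\Delta w^j=\frac2{x_n^2}\,w^j\quad(2\le j\le m)\qquad\text{in }B_{1/2}^+ .
\end{equation}

On a compact subset of $B_{1/2}^+$, the map $\bh$ stays away from $0$, and $N$ is smooth away from $0$. Hence, uniformly on such a set,
$$\Delta\bw_k=\frac{N(\bh+\eps_k\bw_k)-N(\bh)}{\eps_k}+O(\eps_k)=\frac{\bw_k-w_k^1\be^1}{|\bh|}+O(\eps_k).$$
By \eqref{CZ}, a subsequence converges locally uniformly in $B_{1/2}^+$ to a solution $\bw$ of \eqref{lin}. Extend $\bw$ by $0$ to $\{x_n\le0\}$. Claim 1 gives $|\bw|\le Kx_n^+$, and also $|\bw_k-\bw|\le K(2\tau+\delta_k)$ where $x_n\le\tau$, for any $\tau>0$. So the convergence is uniform in $B_{1/4}$.

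\smallskip
\textbf{Claim 3.} \emph{There are $a\in\R$, $b\in\R^{n-1}$ and $\bd\in\R^m$ with $\bd\cdot\be^1=0$ such that}
$$|\bw-\bP|\le C_1|x|^3\ \text{ in }B_{1/4},\qquad\bP:=x_n^+(a+b\cdot x')\,\be^1+\tfrac12(x_n^+)^2\,\bd .$$

Only $x_n>0$ needs to be considered. The odd reflection of $w^1$ is harmonic in $B_{1/2}$ and bounded by $K$. Its Taylor polynomial of degree two is odd in $x_n$, so it has the form $x_n(a+b\cdot x')$. The remainder is at most $C(n)|x|^3$ in $B_{1/4}$.

For $j\ge2$, write $w^j=x_n^2\varphi$. Then \eqref{lin} becomes $\Delta\varphi+\frac4{x_n}\partial_n\varphi=0$. This says that
$$\Phi(x',\xi):=\varphi(x',|\xi|),\qquad(x',\xi)\in\R^{n-1}\times\R^5,$$
is harmonic in $\mathcal B\setminus\{\xi=0\}$, where $\mathcal B$ is the ball of radius $1/2$ about the origin of $\R^{n+4}$. Moreover $|\Phi|\le K/|\xi|$, so $\|\Phi\|_{L^1(\mathcal B)}\le C(n)$. The set $\{\xi=0\}$ is removable. Indeed, let $\zeta\in C_c^\infty(\mathcal B)$ and $\eta_\tau=\eta(|\xi|/\tau)$, where $\eta$ is smooth, $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. Then $\int\Phi\,\Delta(\eta_\tau\zeta)=0$, and so
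$$\Big|\int_{\mathcal B}\Phi\,\Delta\zeta\Big|=\Big|\int_{\mathcal B}\Phi\,\Delta\big((1-\eta_\tau)\zeta\big)\Big|\le\frac{C_\zeta}{\tau^2}\int_{\{\xi\in\R^5:\,|\xi|<2\tau\}}\frac{d\xi}{|\xi|}=O(\tau^2)$$
as $\tau\to0$. By Weyl's lemma, $\Phi$ extends harmonically to $\mathcal B$, and $|\nabla\Phi|\le C(n)$ in $\frac12\mathcal B$. With $d^j:=2\Phi(0)$, we get $|w^j-\frac12d^jx_n^2|\le C(n)x_n^2|x|$ in $B_{1/4}^+$. This proves Claim 3.

\smallskip
To conclude, we observe that $\bP$ is tangent to $\HH^*$ at $\bh$. Define $\tilde\bh_k:=\frac12(\ell_k^+)^2\be_k\in\HH^*$ by
$$\ell_k(x):=\frac{x_n+\eps_k(a+b\cdot x')}{\sqrt{1+\eps_k^2|b|^2}},\qquad\be_k:=\frac{\be^1+\eps_k\bd}{\sqrt{1+\eps_k^2|\bd|^2}} .$$
The function $\frac12(t^+)^2$ has the Lipschitz derivative $t^+$, so $\tilde\bh_k=\bh+\eps_k\bP+O(\eps_k^2)$ uniformly in $B_1$. By Claims 2 and 3,
$$\frac1{\eps_k}\sup_{B_{2\rho}}|\bu_k-\tilde\bh_k|\le\sup_{B_{2\rho}}|\bw-\bP|+o(1)\le\tfrac12\rho^{2+\beta}+o(1).$$
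This contradicts \eqref{contra} for large $k$.
\end{proof}

\section{A decay estimate and uniqueness of blow-up limit}

To iterate Lemma \ref{improve}, we need to know that nearby profiles have nearby parameters.

\begin{lemma}\label{param}
Let $\bh=\frac12(\ell^+)^2\be$ and $\tilde\bh=\frac12(\tilde\ell^+)^2\tilde\be$ belong to $\HH^*$. If $|\ell(y)|\le r/4$ and $|\bh-\tilde\bh|\le\sigma r^2$ in $B_r(y)$, with $\sigma<1/32$, then
$$r^{-1}|\ell(y)-\tilde\ell(y)|+|\nabla\ell-\nabla\tilde\ell|+|\be-\tilde\be|\le C\sigma .$$
\end{lemma}

\begin{proof}
We may take $y=0$ and $r=1$. In the ball $B:=B_{1/4}(\frac34\nabla\ell)\subset B_1$ we have $\ell\ge1/4$, and hence
$$|\ell-\tilde\ell^+|=\frac{2\big||\bh|-|\tilde\bh|\big|}{\ell+\tilde\ell^+}\le8\sigma<\frac14 .$$
So $\tilde\ell>0$ in $B$, and the affine function $\ell-\tilde\ell$ is bounded by $8\sigma$ there. This bounds its coefficients by $C\sigma$. Finally, in $B$,
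\[
|\be-\tilde\be|=|N(\bh)-N(\tilde\bh)|\le2|\bh-\tilde\bh|/|\bh|\le64\sigma.\qedhere
\]
\end{proof}

\begin{proposition}[Decay and uniqueness of blow-up limit]\label{decay}
There is $\eps_1>0$ with the following property. If $\bu$ is $\eps$-flat with profile $\frac12(\ell_0^+)^2\be_0$ and $\eps\le\eps_1$, then there is $\bh_\infty=\frac12((x\cdot\nu)^+)^2\be_\infty\in\HH$ such that
$$|\nu-\nabla\ell_0|\le C\eps\qquad\text{and}\qquad|\bu(x)-\bh_\infty(x)|\le C\eps|x|^{2+\beta}\ \text{ in }B_1 .$$
\end{proposition}

\begin{proof}
Let $r_k=\rho^k$ and $\sigma_k=\eps r_k^\beta$. The nonlinearity of $\bu_{0,r_k}$ satisfies $0\le f_{r_k}'\le\eps^2r_k^2\le\sigma_k^2$. Thus, if $\eps_1\le\eps_0$, we can apply Lemma \ref{improve} to $\bu_{0,r_k}$ successively for $k=0,1,\dots$ and obtain $\bh_k=\frac12(\ell_k^+)^2\be_k\in\HH^*$ with
\begin{equation}\label{iter}
|\bu-\bh_k|\le\sigma_kr_k^2\qquad\text{in }B_{r_k}.
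\end{equation}
For $\eps_1$ small, Proposition \ref{strip} gives $|\ell_k(0)|\le r_k/4$, and Lemma \ref{param} applies to $\bh_{k+1}$ and $\bh_k$ in $B_{r_{k+1}}$ with $\sigma=2\rho^{-2}\sigma_k$. Hence
$$r_k^{-1}|\ell_{k+1}(0)-\ell_k(0)|+|\nabla\ell_{k+1}-\nabla\ell_k|+|\be_{k+1}-\be_k|\le C\sigma_k .$$
Since $\ell_k(0)\to0$, summing these geometric series yields unit vectors $\nu$ and $\be_\infty$ with
$$r_k^{-1}|\ell_k(0)|+|\nu-\nabla\ell_k|+|\be_\infty-\be_k|\le C\sigma_k\qquad\text{for all }k\ge0.$$
Therefore $|\bh_k-\bh_\infty|\le C\sigma_kr_k^2$ in $B_{r_k}$. Combine this with \eqref{iter}, choosing $k$ so that $r_{k+1}\le|x|<r_k$.
\end{proof}

\section{Regularity of free boundary}

Proposition \ref{decay} assumes nothing about the gradient or the energy density at the origin. It therefore applies at once to all free boundary points near a regular point.

\begin{proof}[Proof of Theorem \ref{main}]
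Let $x^0\in\mathcal R_{\bu}$ and let $\eps\in(0,\eps_1]$ be small, depending only on $n$, $m$ and $\beta$. By Propositions \ref{blow} and \ref{class}, $\bu$ has a blow-up limit at $x^0$ which belongs to $\HH$. After rotating, and replacing $\bu$ by $\bu_{x^0,r}$ for a suitable small $r$, we may assume that $x^0=0$, $0\le f'\le\eps^2$ and
$$\big|\bu-\tfrac12(x_n^+)^2\be^1\big|\le\eps\qquad\text{in }B_2 .$$
For every $y\in\Gamma(\bu)\cap B_{1/4}$, the map $\bu(y+\cdot\,)$ is then $\eps$-flat. Proposition \ref{decay} provides $\bh_y(x)=\frac12\big(((x-y)\cdot\nu(y))^+\big)^2\be(y)\in\HH^*$ with
\begin{equation}\label{expansion}
|\nu(y)-(0,\dots,0,1)|\le C\eps,\qquad|\bu(x)-\bh_y(x)|\le C\eps|x-y|^{2+\beta}\ \text{ in }B_1(y).
\end{equation}
In particular $\nabla\bu(y)=0$, and the only blow-up limit at $y$ is $\bh_y(y+\cdot\,)\in\HH$. By Proposition \ref{blow}, $y\in\mathcal R_{\bu}$.

Let $y,z\in\Gamma(\bu)\cap B_{1/4}$ be distinct, and put $r=|y-z|$. Since $B_r(y)\subset B_{2r}(z)\subset B_1(z)$, \eqref{expansion} gives $|\bh_y-\bh_z|\le C\eps r^{2+\beta}$ in $B_r(y)$. By Lemma \ref{param},
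\begin{equation}\label{holder}
|(y-z)\cdot\nu(z)|\le C\eps|y-z|^{1+\beta},\qquad|\nu(y)-\nu(z)|\le C\eps|y-z|^\beta .
\end{equation}
The first inequalities of \eqref{expansion} and \eqref{holder} imply $|y_n-z_n|\le C\eps|y-z|$. For small $\eps$, this gives $|y_n-z_n|\le|y'-z'|$.

Consider the cylinder $Q:=\{|x'|<\frac18,\ |x_n|<\frac18\}\subset B_{1/4}$. By Proposition \ref{strip}, each segment $\{x'\}\times(-\frac18,\frac18)$ in $Q$ contains points where $\bu=0$ and points where $\bu\ne0$, so it meets $\Gamma(\bu)$. Hence $\Gamma(\bu)\cap Q$ is the graph of a $1$-Lipschitz function $\gamma$ on $\{|x'|<\frac18\}$. Write $\nu=(\nu',\nu_n)$. The first inequality of \eqref{holder} says that $\gamma$ is differentiable, with
$$\nabla\gamma(z')=-\frac{\nu'(z)}{\nu_n(z)},\qquad z=(z',\gamma(z')).$$
Since $\nu_n\ge1/2$, the second inequality says that $\nabla\gamma\in C^{0,\beta}$.
\end{proof}

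\appendix
\section{Minimizers are solutions}

For completeness we recall the argument of \cite[Section 3]{ASUW}. Let $\bu$ minimize \eqref{min}, and let $\boldsymbol\phi\in C_c^\infty(D;\R^m)$. The function $\bp\mapsto F(|\bp|)$ is Lipschitz with constant $2\sup f$. Comparing $\bu$ with $\bu+t\boldsymbol\phi$ and letting $t\to0\pm$, we obtain
$$\Big|\int_D\nabla\bu\cdot\nabla\boldsymbol\phi\,dx\Big|\le(\sup f)\,\|\boldsymbol\phi\|_{L^1(D)} .$$
Thus $\Delta\bu\in L^\infty$, and $\bu\in W^{2,p}_{loc}$ for every $p<\infty$. In the open set $\{|\bu|>0\}$ the integrand is differentiable, and the first variation gives \eqref{sys}. On $\{\bu=0\}$ both sides of \eqref{sys} vanish almost everywhere.

\end{document}
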